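\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Sc}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The mass of hypersurfaces without energy conditions]{The mass of asymptotically flat hypersurfaces without energy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Lima and Gir\~ao expressed the ADM mass of an asymptotically flat hypersurface in a warped product as the mass of a slice plus curvature integrals, whose sign is controlled by an energy condition and a graph condition. We replace these integrals by a sum of squares. In dimension $n\geq4$ the hypersurface therefore always has at least the mass of the slice, whatever the sign of its scalar curvature. For $n=3$ we find the exact decay threshold for this to hold. At the Schwarzschild rate of decay we show that the end is asymptotically rotational and that the excess mass is a single square. Under a weakened energy condition we also settle the case of equality.
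\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(E,h)$ be an {\em asymptotically flat end} of dimension $n\geq3$. By this we mean that $E$ is identified with the exterior of a ball in $\R^n$, that the scalar curvature $R_h$ is integrable, and that
\[
|h-\delta|+r|Dh|=O(r^{-\sigma})\quad\text{for some }\sigma>(n-2)/2,
\]
where $r=|x|$ and $D$ is the derivative of the Euclidean metric $\delta$. Its {\em ADM mass} is
\begin{equation}\label{adm}
m_h=\lim_{r\to\infty}c_n\int_{\Sigma_r}(h_{ij,j}-h_{jj,i})\frac{x_i}{r},\qquad c_n=\frac1{2(n-1)\omega_{n-1}},
\end{equation}
where $\Sigma_r=\{|x|=r\}$ and $\omega_{n-1}=|\Sigma_1|$. The limit exists and is a geometric invariant \cite{Ba}. Every mass in this paper is the one given by (\ref{adm}).

A complete asymptotically flat manifold with nonnegative scalar curvature has nonnegative mass \cite{SY} \cite{Wi}. This theorem and the Riemannian Penrose inequality are now available in all dimensions; see \cite{BW} and \cite{BZ}. For the graph $(M,g)\subset\R^{n+1}$ of an entire function $f$, Lam \cite{L} obtained the sign of the mass from the identity
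\begin{equation}\label{lam}
m_g=c_n\int_M\frac{R_g}{\sqrt{1+|Df|^2}}\,dM.
\end{equation}
Huang and Wu \cite{HW1} treated embedded Euclidean hypersurfaces with $R_g\geq0$, including rigidity. Formulae in higher codimension are found in \cite{MV} and \cite{dSG}.

De Lima and Gir\~ao \cite{dLG} extended (\ref{lam}) to curved ambient spaces, and we adopt their setting. Fix a smooth function $\phi>0$ on $E$ with $\phi\to1$ and $D\phi\to0$ at infinity. Let $(\overline M,\overline g)$ be a manifold which near spatial infinity is the warped product $(E\times I,h+\phi^2dt^2)$, with $I$ an interval. We call $\overline M$ a {\em global warped product} if it has this form everywhere, $(E,h)$ having been extended to a complete connected manifold with one end.

\begin{definition}\label{af}
Let $(M,g)$ be a complete, connected, two-sided immersed hypersurface of $\overline M$, possibly with compact boundary. It is {\em asymptotically flat of order} $\tau>(n-2)/2$ if $R_g$ is integrable and, off a compact set, $M$ is a graph $t=f(x)$ over a neighborhood of infinity, where the $1$-form $\alpha=\phi\,df$ satisfies
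\[
|\alpha|+r|D\alpha|=O(r^{-\tau/2}).
\]
\end{definition}

Let $N$ be the unit normal which points upward along the end. Suppose that $\partial_t$ extends to a Killing field $X$, and put $\Theta=\langle X,N\rangle$. The main theorem of \cite{dLG} reads
\begin{equation}\label{dlg}
m_g=m_h+c_n\int_M\left(2S_2\Theta+\Ric_{\overline g}(N,X^T)\right)dM+\text{a boundary term},
\end{equation}
where $S_2$ is the second elementary symmetric function of the principal curvatures and $X^T$ is the part of $X$ tangent to $M$. In a Riemannian product, and with no boundary, it gives $m_g\geq m_h$ under two hypotheses: that $M$ be a quasi-graph ($\Theta\geq0$), and that
\begin{equation}\label{ec}
R_g\geq R_h-\Ric_h(N^t,N^t),
\end{equation}
where $N^t$ is the horizontal part of $N$. The case of equality is left open in \cite{dLG}.

Our first result is a different formula for $m_g-m_h$. It shows that for $n\geq4$ both hypotheses are superfluous.

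\begin{theorem}\label{main}
Let $(M,g)$ be an asymptotically flat hypersurface. If $n=3$, assume that $|Df|^2=o(r^{-1}\log r)$. Then, for any large $r_0$,
\begin{equation}\label{formula}
m_g=m_h+\lim_{R\to\infty}\frac{c_n}{\log R}\int_{\{r_0<r<R\}}\frac{2(\partial_rf)^2+(n-3)|Df|^2}{r^2}\,dx.
\end{equation}
In particular, $m_g\geq m_h$.
\end{theorem}

Only the end enters here. Nothing is assumed about the sign of any curvature, about $\Theta$ or about $\partial M$, and no global Killing field is needed. The closest earlier statement known to us is Lam's remark \cite{L} that {\em rotationally symmetric} Euclidean graphs have nonnegative mass. Huisken's isoperimetric mass is nonnegative on every end \cite{JLU}, but this says nothing about the sign of (\ref{adm}).

The Schwarzschild hypersurface has order $\tau=n-2$. At this rate the rotationally symmetric picture is always the right one at infinity.

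\begin{theorem}\label{square}
Let $(M,g)$ be asymptotically flat of order $n-2$, where $n\geq3$. Then there is $a\in\R$ such that
\begin{equation}\label{sq}
df=a\,r^{1-n/2}dr+o(r^{1-n/2})\qquad\text{and}\qquad m_g=m_h+\frac{a^2}2.
\end{equation}
\end{theorem}

Expansions with this leading term are a hypothesis in the uniqueness theorem of Hounie and Leite \cite{HL}. Huang and Wu \cite{HW2} conjectured a finer expansion for scalar-flat Euclidean ends with $n=3,4$. Theorem \ref{square} gives only the leading term, but it requires no equation or sign for $R_g$ and allows a curved background.

We turn to equality. Some curvature condition is now unavoidable, because compactly supported deformations do not change the mass. It suffices to have the following weakening of (\ref{ec}):
\begin{equation}\label{wec}
R_g\geq R_h-\Ric_h(N^t,N^t)-\kappa|N^t|^2,
\end{equation}
where $\kappa\geq0$ is any continuous function with $\kappa=O(r^{-2-\epsilon})$ for some $\epsilon>0$. If $\Ric_h=O(r^{-2-\epsilon})$, then (\ref{wec}) also follows from $R_g\geq R_h$. Below, a closed minimal hypersurface may have a singular set of Hausdorff dimension at most $n-8$.

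\begin{theorem}\label{rigid}
Let $(M,g)$ be asymptotically flat of order $\tau\geq1$, which is no restriction if $n\geq4$. Assume that $m_g=m_h$.
\begin{enumerate}
\item If (\ref{wec}) holds near infinity, then $f$ is constant near infinity.
\item Suppose that $\overline M$ is a global warped product, that $\partial M=\emptyset$, and that (\ref{wec}) holds wherever $\Theta>0$. Then either $M$ is a slice $E\times\{t_0\}$, or $M$ lies in a slice outside a nonempty compact set whose boundary is a closed minimal hypersurface of $M$, and this boundary projects to a closed immersed minimal hypersurface of $E$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus in (2), $M$ is a slice as soon as one of $M$, $E$ has no closed immersed minimal hypersurface. The second alternative does occur. If $E$ contains a cylinder $\Sigma\times(0,1)$ and $\phi=1$, take for $f$ a bump function of the last variable. The graph is $E$ with a longer cylinder, and equality holds in (\ref{ec}).
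\end{remark}

For Euclidean graphs we obtain a theorem of Bernstein type, in which the curvature has the sign opposite to the usual one.

\begin{corollary}
An entire graph in $\R^{n+1}$ which is asymptotically flat of order $\tau\geq1$ and has $R_g\leq0$ is a hyperplane.
\end{corollary}

Indeed, (\ref{lam}) and Theorem \ref{main} force $m_g=0$ and $R_g=0$, and then Theorem \ref{rigid} applies.

One would like to have Theorem \ref{main} with no extra assumption when $n=3$, and Theorem \ref{square} for every order. In the class of Definition \ref{af} both statements are false, and the hypotheses above are sharp.

\begin{theorem}\label{sharp}
Let $n\geq3$ and $K>0$. There are smooth functions $f$ and $\phi>0$ on $\R^n$, with $\phi\to1$ and $D\phi\to0$, such that the graph of $f$ in $(\R^n\times\R,\delta+\phi^2dt^2)$ is asymptotically flat of every order $\tau<n-2$, and:
\begin{enumerate}
\item if $n=3$, then $|Df|^2=O(r^{-1}\log r)$ and $m_g=(1-K)/2$;
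\item if $n\geq4$, then $r^{n/2-1}\partial_rf\to1$ and $m_g=(1+(n-3)K)/2$, so that (\ref{sq}) fails.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $m_h=0$ here, the inequality $m_g\geq m_h$ holds for all asymptotically flat hypersurfaces of order $\tau$ if and only if $\tau\geq1$. The examples use the freedom to let $\phi$ converge slowly. We do not know whether $m_g<m_h$ is possible when $n=3$, $\frac12<\tau<1$ and $\phi\equiv1$.
\end{remark}

Section \ref{geo} contains two identities for the difference of two metrics. The four theorems are then proved in order in Sections \ref{pmain}--\ref{psharp}. Section \ref{further} records extensions to higher codimension and to Lorentzian signature.

\section{The flux of a difference of metrics}\label{geo}

For a symmetric $2$-tensor $\gamma$ on an exterior domain of $\R^n$, set
\[
J(\gamma)=\dv\gamma-d\tr\gamma,\qquad L\gamma=\dv J(\gamma),
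\]
where all operations are Euclidean. We put $s=\log r$ and introduce three functions of $s$:
\[
m_\gamma=c_n\int_{\Sigma_r}J(\gamma)(\partial_r),\qquad
A_\gamma=\frac1{\omega_{n-1}r}\int_{\Sigma_r}\gamma_{rr},\qquad
B_\gamma=\frac{2c_n}{r}\int_{\Sigma_r}(\tr\gamma-\gamma_{rr}).
\]
On the end of $M$ we have $g-h=\alpha\otimes\alpha$, and $m_{g-h}(s)\to m_g-m_h$ by (\ref{adm}).

\begin{proposition}
If $\gamma$ is locally Lipschitz, then for almost every $s$
\begin{equation}\label{flux}
2m_\gamma=A_\gamma+(n-3)B_\gamma-B_\gamma'.
\end{equation}
\end{proposition}

\begin{proof}
Let $p(r)$ and $(n-1)q(r)$ be the averages of $\gamma_{rr}$ and $\tr\gamma-\gamma_{rr}$ over $\Sigma_r$. We have
$(\dv\gamma)(\partial_r)=\dv(\gamma(\partial_r,\cdot))-(\tr\gamma-\gamma_{rr})/r$. Also, $\int_{\Sigma_r}\dv Y=\frac d{dr}\int_{\Sigma_r}\langle Y,\partial_r\rangle$ for every vector field $Y$. Hence
\begin{align*}
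\frac1{\omega_{n-1}}\int_{\Sigma_r}J(\gamma)(\partial_r)&=\partial_r(r^{n-1}p)-(n-1)r^{n-2}q-r^{n-1}\partial_r(p+(n-1)q)\\
&=(n-1)r^{n-2}(p-q-r\partial_rq).
\end{align*}
Now substitute $p=r^{2-n}A_\gamma$ and $q=r^{2-n}B_\gamma$.
\end{proof}

\begin{proposition}
Let $g=h+\gamma$ and $h$ be metrics with $g\geq h/2$, and let $\nabla$ be the connection of $h$. Put $V^k=g^{ij}g^{kl}(\nabla_i\gamma_{jl}-\nabla_l\gamma_{ij})$. Then, with constants depending only on $n$,
\begin{equation}\label{scal}
\begin{split}
R_g-\tr_g\Ric_h&=\dv_hV+O(|\nabla\gamma|^2),\\
V&=\dv_h\gamma-d\tr_h\gamma+O(|\gamma||\nabla\gamma|).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The two connections differ by $C^k_{ij}=\frac12g^{kl}(\nabla_i\gamma_{jl}+\nabla_j\gamma_{il}-\nabla_l\gamma_{ij})$, and
\[
(\Ric_g-\Ric_h)_{ij}=\nabla_kC^k_{ij}-\nabla_iC^k_{kj}+O(|C|^2).
\]
Contract with $g^{ij}$ and move this factor inside the derivatives, at a cost $O(|\nabla\gamma|^2)$. Since $g^{ij}C^k_{ij}-g^{kj}C^i_{ij}=V^k$, this gives the first line. The second follows from $g^{-1}-h^{-1}=O(|\gamma|)$.
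\end{proof}

\section{The proof of Theorem \ref{main}}\label{pmain}

Take $\gamma=g-h$ and drop it from the subscripts. Since $\gamma\geq0$, both $A$ and $B$ are nonnegative.

Let $n\geq4$. Then $\tau>1$, and so $e^{-(n-3)s}B=O(r^{1-\tau})$ tends to zero. By (\ref{flux}), its derivative is $e^{-(n-3)s}(A-2m)$. Integrating from $s$ to infinity, we find
\begin{equation}\label{tail}
B(s)+\int_0^\infty e^{-(n-3)y}A(s+y)\,dy=2\int_0^\infty e^{-(n-3)y}m(s+y)\,dy.
\end{equation}
The right-hand side tends to $2(m_g-m_h)/(n-3)$ as $s\to\infty$. Therefore $B$ is bounded. If $n=3$, then $B=o(s)$ by hypothesis.

In both cases the term $B'$ disappears when (\ref{flux}) is averaged over a long interval. Thus
\[
m_g-m_h=\lim_{S\to\infty}\frac1{2S}\int_{\log r_0}^S\left(A+(n-3)B\right)ds,
\]
which is the same as
\begin{equation}\label{general}
m_g-m_h=\lim_{R\to\infty}\frac{c_n}{\log R}\int_{\{r_0<r<R\}}\frac{2\gamma_{rr}+(n-3)\tr\gamma}{r^2}\,dx.
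\end{equation}
Insert $\gamma=\phi^2df\otimes df$. The integrand is nonnegative and $\phi\to1$, so the factor $\phi^2$ does not affect the limit. This proves (\ref{formula}).

\section{The proof of Theorem \ref{square}}\label{psquare}

For a function $u$ on a Euclidean domain, let $G(u)=(\Delta u)\delta-D^2u$ be the Newton tensor of its Hessian. It is symmetric and divergence free. If $u\in C^{1,1}_{\rm loc}$, then
\begin{equation}\label{hess}
J(du\otimes du)=G(u)Du,\qquad L(du\otimes du)=(\Delta u)^2-|D^2u|^2
\end{equation}
in the sense of distributions, as one sees by mollification.

Rescaling the end of $M$ will produce $C^{1,1}$ solutions of $(\Delta u)^2=|D^2u|^2$. For these, $G(u)$ is positive semidefinite where $\Delta u>0$ and negative semidefinite where $\Delta u<0$, and the difficulty is that the two sets might be intermixed. Huang and Wu \cite{HW1} deal with this for $C^{n+1}$ hypersurfaces by using the structure of the set of totally geodesic points, which is not available at our regularity. We use the following substitute. Its proof combines the idea of Kato's inequality \cite{K} with the $W^{2,2}$ estimate for operators of Cordes type \cite{T}, here in a borderline case.

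\begin{proposition}\label{kato}
If $u\in C^{1,1}_{\rm loc}$ and $(\Delta u)^2\geq|D^2u|^2$ almost everywhere, then $\sgn(\Delta u)\,G(u)$ is divergence free.
\end{proposition}

\begin{proof}
We work in a small ball $U$, regarded as a subset of a flat torus. Let $w=\Delta u$ on $U$ and $w=0$ elsewhere. Let $Q=D^2u/w$ where $w\neq0$ and $Q=0$ elsewhere, so that $|Q|\leq1$ in the Hilbert--Schmidt norm. Put $\Lc=\Delta-Q_{ij}\partial_i\partial_j$. On $U$ we have $w\Lc\zeta=\langle G(u),D^2\zeta\rangle$. Since $G(u)$ is symmetric and divergence free,
\begin{equation}\label{sym}
\int w\chi\,\Lc\zeta=\int w\zeta\,\Lc\chi,\qquad\chi\in C_c^\infty(U),\quad\zeta\in W^{2,2}.
\end{equation}
Our aim is to prove the same symmetry with $|w|$ in place of $w$.

Given $t,\varepsilon>0$ and $v\in L^\infty$, consider on the torus the equation
\begin{equation}\label{res}
\zeta-t(\Lc+\varepsilon\Delta)\zeta=v.
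\end{equation}
With $P=1-t(1+\varepsilon)\Delta$, it reads $\zeta=P^{-1}(v-t\langle Q,D^2\zeta\rangle)$. We have
\[
t\|D^2\zeta\|_2=t\|\Delta\zeta\|_2\leq(1+\varepsilon)^{-1}\|P\zeta\|_2,
\]
so the contraction principle for the norm $\|P\zeta\|_2$ gives a unique solution $\zeta=T^\varepsilon_tv\in W^{2,2}$. If $Q$ and $v$ are mollified, the contraction constant is unchanged, and the solutions converge to $\zeta$ in $W^{2,2}$. They solve uniformly elliptic equations with smooth data and obey the maximum principle. Hence $T_t^\varepsilon$ preserves order and fixes constants.

From (\ref{res}) and $|Q|\leq1$ we also get $\varepsilon\|\Delta\zeta\|_2\leq\|\zeta-v\|_2/t$. Fix $t$ and let $\varepsilon\to0$. Then $\varepsilon\Delta\zeta$ is bounded in $L^2$. It tends to zero as a distribution because $\zeta$ is bounded, and so it tends to zero weakly in $L^2$. Let $T_tv$ be a weak-$*$ limit of $T_t^\varepsilon v$, taken along one subsequence for the three functions $v$ used below. Multiplying (\ref{res}) by $w\chi$ and using (\ref{sym}), we obtain
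\begin{equation}\label{dual}
\int w(\chi-t\Lc\chi)\,T_tv=\int w\chi v,\qquad\chi\in C_c^\infty(U).
\end{equation}
Since $\|T_tv\|_\infty\leq\|v\|_\infty$, it follows that $wT_tv\to wv$ weakly-$*$ in $L^\infty$ as $t\to0$.

Now let $\eta,\chi\in C_c^\infty(U)$ be nonnegative, with $\chi>0$ on $\supp\eta$. Order preservation and the identity $T_t^\varepsilon(\eta-t(\Lc+\varepsilon\Delta)\eta)=\eta$ give
\[
|T_t(\eta\sgn w)|\leq T_t\eta=\eta+tT_t\Lc\eta.
\]
Take $v=\eta\sgn w$ in (\ref{dual}). For small $t$ we have $\chi-t\Lc\chi>0$ on $\supp\eta$, and therefore
\begin{align*}
\int|w|\chi\eta&\leq\int|w|\,|\chi-t\Lc\chi|\,(\eta+tT_t\Lc\eta)\\
&=\int|w|\chi\eta-t\int|w|\eta\,\Lc\chi+t\int|w|\chi\,T_t\Lc\eta+O(t^2).
\end{align*}
Letting $t\to0$ yields $\int|w|\eta\,\Lc\chi\leq\int|w|\chi\,\Lc\eta$. By adding a small multiple of a cutoff function to $\chi$, we extend this to all nonnegative pairs. Exchanging $\eta$ and $\chi$ then gives equality, and by linearity equality holds for all test functions.

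Write $\widetilde G=\sgn(w)G(u)$. Choosing $\chi=1$, and then $\chi=x_k$, near $\supp\eta$, we find
\[
\int\langle\widetilde G,D^2\eta\rangle=0,\qquad\int x_k\langle\widetilde G,D^2\eta\rangle=0.
\]
Apply the first identity to $x_k\eta$ and subtract the second. The result is $\int\widetilde G_{kj}\partial_j\eta=0$.
\end{proof}

Let $z$ be a radial function with $dz=r^{1-n/2}dr$. Then $D^2z=r^{-n/2}(\delta-\frac n2dr^2)$, so that $\Delta z=|D^2z|$. The tensor $G(z)$ is positive definite: its radial eigenvalue is $(n-1)r^{-n/2}$ and its tangential eigenvalue is $(\frac n2-1)r^{-n/2}$.

\begin{proposition}\label{liouville}
Let $u\in C^{1,1}_{\rm loc}(\R^n\setminus\{0\})$ satisfy $(\Delta u)^2=|D^2u|^2$ and $|Du|+r|D^2u|\leq Cr^{1-n/2}$ almost everywhere. Then $du=a\,dz$ for a constant $a$.
\end{proposition}

\begin{proof}
Let $H^\pm$ be equal to $\pm D^2u$ on $\{\pm\Delta u>0\}$ and to zero elsewhere, and put $G^\pm=(\tr H^\pm)\delta-H^\pm$. Then $D^2u=H^+-H^-$ and $\tr H^\pm=|H^\pm|$. By Proposition \ref{kato}, both $G^+$ and $G^-$ are divergence free. Consequently
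\[
\dv(G^\pm Dz)=|H^\pm||D^2z|-\langle H^\pm,D^2z\rangle=:q^\pm\geq0.
\]
Thus $F^\pm(r)=\int_{\Sigma_r}G^\pm(Dz,\partial_r)$ agrees almost everywhere with a nondecreasing function. It is bounded by hypothesis, so that
\begin{equation}\label{mono}
\int_{\R^n\setminus\{0\}}q^\pm=F^\pm(\infty)-F^\pm(0)<\infty.
\end{equation}
The bounded functions $k^\pm=|H^\pm|/|D^2z|$ satisfy
\begin{equation}\label{defect}
k^+k^-=0,\qquad|H^\pm-k^\pm D^2z|^2=2k^\pm q^\pm.
\end{equation}

The functions $u_\lambda(x)=\lambda^{n/2-2}u(\lambda x)$ satisfy the same hypotheses, and $q^\pm_\lambda(x)=\lambda^nq^\pm(\lambda x)$. Let $\lambda\to0$ or $\lambda\to\infty$, passing to subsequences as needed. All convergence below is local in $\R^n\setminus\{0\}$. By (\ref{mono}) and (\ref{defect}), $G_\lambda^\pm-k_\lambda^\pm G(z)\to0$ in $L^2$. Taking the divergence, we see that $G(z)Dk_\lambda^\pm\to0$ in $H^{-1}$, and hence $Dk_\lambda^\pm\to0$ in $H^{-1}$. The functions $k_\lambda^\pm$ are bounded, so they also converge in $H^{-1}$. The inequality $\|v\|_2\leq C(\|v\|_{H^{-1}}+\|Dv\|_{H^{-1}})$, applied after cutting off, shows that they converge strongly in $L^2$, and the limits are constants.

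Call these constants $k_0^\pm$ and $k_\infty^\pm$. By strong convergence, $k_0^+k_0^-=k_\infty^+k_\infty^-=0$. Moreover,
\[
F^\pm(0)=(n-1)\omega_{n-1}k_0^\pm,\qquad F^\pm(\infty)=(n-1)\omega_{n-1}k_\infty^\pm,
\]
so that $0\leq k_0^\pm\leq k_\infty^\pm$. The forms $du_\lambda$ converge uniformly. Their limits decay at infinity and have known derivatives, so they are $(k_0^+-k_0^-)dz$ and $(k_\infty^+-k_\infty^-)dz$.

By (\ref{hess}), the flux $m_{du\otimes du}$ is a constant. It is invariant under rescaling, and by (\ref{flux}) it is preserved under uniform limits. For $a\,dz$ its value is $a^2/2$. Therefore
\[
(k_0^+)^2+(k_0^-)^2=(k_\infty^+)^2+(k_\infty^-)^2,
\]
which forces $k_0^\pm=k_\infty^\pm$. Now (\ref{mono}) gives $q^\pm=0$. By (\ref{defect}), $G^\pm=k^\pm G(z)$, and taking the divergence shows that $k^\pm$ are constant. So $D^2u=aD^2z$ with $a=k^+-k^-$, and the decay of $Du$ finishes the proof.
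\end{proof}

We can now prove Theorem \ref{square}. Let $\gamma=\alpha\otimes\alpha$ and $\sigma_0=\min\{\sigma,n-2\}$. Applying (\ref{scal}) to the pairs $(g,\delta)$ and $(h,\delta)$, we get
\[
L\gamma=R_g-R_h+\dv Y+O(r^{-2\sigma_0-2}),\qquad Y=O(r^{-2\sigma_0-1}).
\]
Let $\alpha_\lambda$ be the form with components $\lambda^{n/2-1}\alpha_i(\lambda x)$. Since $R_g$ and $R_h$ are integrable and $2\sigma_0>n-2$, the distribution
\[
L(\alpha_\lambda\otimes\alpha_\lambda)=\lambda^n(L\gamma)(\lambda\,\cdot)
\]
tends to zero on $\R^n\setminus\{0\}$ as $\lambda\to\infty$.

We have $|\alpha_\lambda|+r|D\alpha_\lambda|\leq Cr^{1-n/2}$. Hence every sequence $\lambda\to\infty$ has a subsequence along which $\alpha_\lambda$ converges locally uniformly. The forms $\alpha_\lambda/\phi(\lambda\,\cdot)$ are exact and $\phi\to1$, so the limit is some $du$. By (\ref{hess}) and Proposition \ref{liouville}, $du=a\,dz$. Passing to the limit in (\ref{flux}) gives $a^2=2(m_g-m_h)$.

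This determines $a$ up to sign. If $a\neq0$, the sign is independent of the subsequence, because the average of $\alpha_\lambda(\partial_r)$ over $\Sigma_1$ is continuous in $\lambda$ and its square tends to $a^2$. Thus $\alpha_\lambda\to a\,dz$ as $\lambda\to\infty$, and (\ref{sq}) follows.

\section{The proof of Theorem \ref{rigid}}\label{prigid}

We test the scalar curvature against a function and integrate by parts, a device which goes back to Fischer and Marsden \cite{FM}. What makes it effective here is that every error term is a multiple of $|\alpha|^2$.

Wherever $M$ is a graph, $g^{-1}=h^{-1}-N^t\otimes N^t$ and $|N^t|\leq|\alpha|$. So (\ref{wec}) and (\ref{scal}), with $\gamma=\alpha\otimes\alpha$, give
\begin{equation}\label{divV}
\dv_hV\geq-\kappa_1|\alpha|^2,\qquad\kappa_1=\kappa+C|\nabla\alpha|^2.
\end{equation}
Write $G_h(\psi)=(\Delta_h\psi)h-\nabla^2\psi$. Multiply (\ref{divV}) by a $C^2$ function $\psi\geq0$ on a compact domain $\Omega$, and integrate by parts twice using the second line of (\ref{scal}). We obtain
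\begin{equation}\label{test}
\begin{split}
\int_\Omega G_h(\psi)(\alpha,\alpha)\leq{}&\int_\Omega\left(\kappa_1\psi+C|\nabla\psi||\alpha||\nabla\alpha|\right)|\alpha|^2\\
&+\int_{\partial\Omega}\left(\psi\langle V,\nu\rangle+C|\nabla\psi||\alpha|^2\right),
\end{split}
\end{equation}
where $\nu$ is the outer normal and everything refers to $h$. We shall also use the chain rule
\begin{equation}\label{chain}
G_h(\psi\circ\rho)=\psi'(\rho)G_h(\rho)+\psi''(\rho)\left(|\nabla\rho|^2h-d\rho^2\right),
\end{equation}
in which the last bracket is positive semidefinite.

\subsection{The end}
We first claim that $m_g=m_h$ implies
\begin{equation}\label{small}
\lim_{\varrho\to\infty}\int_{\{\varrho<r<2\varrho\}}r^{-2}|\alpha|^2=0.
\end{equation}
If $n\geq4$, both terms on the left of (\ref{tail}) tend to zero, and the claim follows. If $n=3$, then $\tau\geq n-2$, and the claim follows from Theorem \ref{square} with $a=0$.

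Decrease $\epsilon$ so that $\epsilon\leq\min\{1,\sigma,\tau\}$; then $\kappa_1=O(r^{-2-\epsilon})$. The flux of $V$ through $\Sigma_\varrho$ tends to $(m_g-m_h)/c_n=0$. By (\ref{divV}) and (\ref{small}),
\begin{equation}\label{Vflux}
\int_{\Sigma_\varrho}\langle V,\nu\rangle\leq\int_{\{r>\varrho\}}\kappa_1|\alpha|^2\leq C\varrho^{-\epsilon}.
\end{equation}

Fix a large $R$. For $r\geq R$ put $y=(R/r)^{\epsilon/2}$ and $w=(1-y)^2$, and define $\psi(r)$ by $\psi(R)=0$ and $\psi'=w/r$. Then
\[
0\leq\psi\leq w\log(r/R),\qquad\psi''\geq(\epsilon y-1)w/r^2.
\]
By (\ref{chain}), for large $R$,
\[
G_h(\psi)\geq\frac w{r^2}\left((n-1)dr^2+(n-3+\epsilon y)(\delta-dr^2)-Cr^{-\sigma}\delta\right)\geq\frac{\epsilon yw}{2r^2}\,h.
\]
On the other hand,
\[
\kappa_1\psi+C|\nabla\psi||\alpha||\nabla\alpha|\leq Cwr^{-2-\epsilon}\left(1+\log(r/R)\right)\leq C'R^{-\epsilon}\frac{yw}{r^2},
\]
with $C'$ independent of $R$.

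Apply (\ref{test}) on $\{R\leq r\leq\varrho\}$. For large $R$ the first integral on the right is absorbed by the left-hand side. The boundary terms vanish on $\Sigma_R$. On $\Sigma_\varrho$, by (\ref{Vflux}), they are at most
\[
C\varrho^{-\epsilon}\log\varrho+\frac C\varrho\int_{\Sigma_\varrho}|\alpha|^2.
\]
By (\ref{small}), this tends to zero along some sequence $\varrho\to\infty$. Hence $\alpha=0$ for $r>R$, which proves (1).

\subsection{The interior}
Let $t_0$ be the value of $f$ near infinity. Let $M_0$ be the unbounded component of the interior of $\{t=t_0\}$ in $M$, and consider the compact set $Z=M\setminus M_0$. We show that $Z$ obeys the maximum principle of minimal hypersurfaces, in the spirit of White's $(m,h)$-sets \cite{Wh2}.

\begin{proposition}\label{touch}
Let $\rho$ be a smooth function near $p\in Z$ such that $\rho|_Z$ has a local maximum at $p$. Then, in the metric $g$,
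\[
|\nabla\rho|^2\Delta\rho-\nabla^2\rho(\nabla\rho,\nabla\rho)\leq0\quad\text{at }p.
\]
\end{proposition}

\begin{proof}
Suppose not, and normalize $\rho(p)=0$. Then $d\rho(p)\neq0$, so $p$ lies in the closure of $M_0$. Hence $N$ is vertical and points upward at $p$. Near $p$, therefore, $\Theta>0$ and $M$ is a graph, which we identify with a domain of $E$. The form $\alpha$ vanishes off $Z$ and at $p$, so $g$ and $h$ agree to first order at $p$. Our assumption becomes $G_h(\rho)(\nabla\rho,\nabla\rho)>0$ at $p$. By (\ref{chain}), $G_h(\rho+\Lambda\rho^2)$ is positive definite at $p$ for large $\Lambda$.

In coordinates $x$ centered at $p$, put $\rho_1=\rho+\Lambda\rho^2-|x|^4+b$, where $b>0$. There are $c>0$ and a small closed ball $\Omega$ about $p$, both independent of $b$, such that
\[
G_h(\rho_1)\geq ch\quad\text{and}\quad C|\nabla\rho_1||\alpha||\nabla\alpha|\leq c/2\quad\text{on }\Omega,
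\]
and $\rho_1\leq b-|x|^4$ on $Z\cap\Omega$. Use $\psi=(\rho_1)_+^3$ in (\ref{test}). For small $b$ the boundary terms vanish, since $\rho_1<0$ on $Z\cap\partial\Omega$. By (\ref{chain}) we are left with
\[
3c\int_\Omega(\rho_1)_+^2|\alpha|^2\leq\left(b\max_\Omega\kappa_1+\frac{3c}2\right)\int_\Omega(\rho_1)_+^2|\alpha|^2.
\]
For small $b$ this forces $\alpha=0$ near $p$. Then $p\in M_0$, a contradiction.
\end{proof}

It follows that a smooth mean curvature flow of closed hypersurfaces $S_t\subset M$, $0\leq t\leq t_1$, which starts disjoint from $Z$ stays disjoint from $Z$. To see this, let $d$ be the distance to $S_t$. There is $d_0>0$ such that $d$ is smooth and $|\partial_td-\Delta d|\leq Cd$ where $0<d<d_0$. Take $\Lambda>C$ and $0<b<\min\{d_0,{\rm dist}(Z,S_0)\}$. If the flow met $Z$, there would be a first time at which $\min_Ze^{\Lambda t}d=b$. At a minimum point we would have $\partial_td\leq-\Lambda d$, and so $\Delta d<0$. This contradicts Proposition \ref{touch} for $\rho=-d$.

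We now quote two facts about the level set flow $W_t$ of a compact domain $W$.
\begin{itemize}
\item A closed family of sets which starts inside $W$ and avoids smooth flows in the above sense is contained in $W_t$ for all $t$ \cite{I}.
\item If $\partial W$ is smooth and strictly mean convex, then the sets $W_t$ decrease. Their intersection $W_\infty$ is either empty or bounded by a closed stable minimal hypersurface, whose singular set has dimension at most $n-8$ \cite[Theorem 11.1]{Wh1}.
\end{itemize}
Take for $W$ the region of $M$ inside a large coordinate sphere. As the flow stays in $W$, we may regard $W$ as part of a closed manifold. The first fact, applied to the constant family $Z$, gives $Z\subset W_\infty$.

If $Z\neq\emptyset$, then $W_\infty$ is the compact set required in (2). Indeed, $M\setminus W_\infty\subset M_0$, so $\partial W_\infty$ lies in the closure of $M_0$. There the projection to $E$ is a local diffeomorphism and an isometry to first order, so it preserves minimality. If $Z=\emptyset$, the projection is a local isometry from a complete manifold, hence a covering of $E$. It has one sheet over the end, so $M$ is the slice $E\times\{t_0\}$. This completes the proof of Theorem \ref{rigid}.

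\section{The proof of Theorem \ref{sharp}}\label{psharp}

Let $g_S$ be the round metric of the unit sphere, pulled back by $x\mapsto x/r$. Consider
\[
\gamma_*=dz^2+\beta(s)\,r^{4-n}g_S,\qquad\text{where }\beta=Ks\ \text{ if }n=3,\quad\beta=K\ \text{ if }n\geq4.
\]
Here $A_{\gamma_*}=1$ and $B_{\gamma_*}=\beta$. By (\ref{flux}), $m_{\gamma_*}$ is constant and equal to the mass in the statement. Rotational symmetry then gives $L\gamma_*=0$.

Write $\gamma\sim\gamma'$ if $L(\gamma-\gamma')$ is integrable at infinity and $m_{\gamma-\gamma'}\to0$. We shall find $f$ and $\Phi=\phi^2$ with $\Phi\,df^2\sim\gamma_*$. The tangential part of $\gamma_*$ is produced by corrugations, as in Nash's construction \cite{N}. The large scalar curvature which they create is cancelled by small changes of $\Phi$.

All functions below are defined for large $r$. Let $\Sc^\mu$ be the class of smooth functions $u$ such that, for every $j\geq0$, $|D^ju|\leq C_jr^{\mu-j}s^{N_j}$ for some $C_j$ and $N_j$. We use the same notation for tensors. We also use it for $2\pi$-periodic functions of an extra variable $y$, in which case the bounds are required of all $y$-derivatives too. Call a pair $(f,\Phi)$ {\em admissible} if
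\[
f\in\Sc^{2-n/2},\qquad\Phi\in\Sc^0,\qquad r^{n/2-1}\partial_rf\to1,\qquad\Phi\to1.
\]

\begin{proposition}\label{step}
Let $(f,\Phi)$ be admissible and let $\theta$ be a smooth function of $x/r$. Let $a\in\Sc^{2-n/2}$ be supported in a closed cone on which $d\theta\neq0$, and also in the union of the annuli $\{|s-k|\leq2/3\}$, where $k$ runs over the integers of one parity. Then there is an admissible pair $(\tilde f,\tilde\Phi)$ such that
\[
\tilde\Phi\,d\tilde f^2\sim\Phi\,df^2+a^2d\theta^2,\qquad|d\tilde f|\leq|df|+C|a|/r+o(r^{1-n/2}).
\]
\end{proposition}

\begin{proof}
The annuli are disjoint. Near the $k$-th one let $\lambda=k^N$, where $N$ will be chosen last. Put $b=a\sqrt{2/\Phi}$ and
\[
\tilde f=f+\lambda^{-1}b\sin(\lambda\theta),\qquad\tilde\Phi=\Phi+\lambda^{-1}\Phi_1(x,\lambda\theta)+\lambda^{-2}\Phi_2(x,\lambda\theta).
\]
The functions $\Phi_1(x,y),\Phi_2(x,y)\in\Sc^0$ will be independent of $N$ and will vanish for $x\notin\supp a$.

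Let $\xi=df+b\cos y\,d\theta$ and $\zeta=\sin y\,db$. Then $d\tilde f=\xi+\lambda^{-1}\zeta$ at $y=\lambda\theta$. Thus $\tilde\Phi\,d\tilde f^2=\sum_{j=0}^4\lambda^{-j}\gamma_j(x,\lambda\theta)$, where $\gamma_j\in\Sc^{2-n}$ and, in terms of symmetric products,
\[
\gamma_0=\Phi\xi^2,\qquad\gamma_1=\Phi_1\xi^2+2\Phi\xi\zeta,\qquad\gamma_2=\Phi_2\xi^2+2\Phi_1\xi\zeta+\Phi\zeta^2.
\]
The mean of $\gamma_0$ in $y$ is $\bar\gamma=\Phi\,df^2+a^2d\theta^2$.

For a tensor $\gamma(x,y)$, the chain rule gives
\[
L[\gamma(x,\lambda\theta)]=(\lambda^2L_2\gamma+\lambda L_1\gamma+L\gamma)(x,\lambda\theta).
\]
Here $L_2\gamma=\partial_y^2\left(\gamma(D\theta,D\theta)-|D\theta|^2\tr\gamma\right)$, and $L_1$ is $\partial_y$ composed with a first order operator in $x$. Both map $\Sc^{2-n}$ to functions in $\Sc^{-n}$ with zero mean in $y$. Since $\xi\wedge d\theta=df\wedge d\theta$, every function $v(x,y)$ satisfies
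\[
L_2(v\xi^2)=-|df\wedge d\theta|^2\,\partial_y^2v.
\]
In particular $L_2\gamma_0=0$. Moreover, $|df\wedge d\theta|^2\geq(\partial_rf)^2|d\theta|^2\geq cr^{-n}$ on a conical neighborhood of $\supp a$.

We impose, one after the other, the equations
\[
L_2\gamma_1+L_1\gamma_0=0,\qquad L_2\gamma_2+L_1\gamma_1+L(\gamma_0-\bar\gamma)=0.
\]
They have the form $|df\wedge d\theta|^2\partial_y^2\Phi_j=F_j$ for $j=1,2$. In each case $F_j\in\Sc^{-n}$ is already known, has zero mean in $y$ and vanishes off $\supp a$. So there are periodic solutions $\Phi_j\in\Sc^0$ of zero mean, and these vanish off $\supp a$.

Let $\gamma'=\tilde\Phi\,d\tilde f^2-\bar\gamma$. All nonnegative powers of $\lambda$ in $L\gamma'$ have been cancelled. Hence there is $N_0$, independent of $N$, such that
\begin{equation}\label{err}
r^n|L\gamma'|+|\tilde\Phi-\Phi|+r^{n/2-1}|d\tilde f-\xi|\leq C\lambda^{-1}s^{N_0}.
\end{equation}
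Furthermore,
\[
\gamma'=2\Phi b\cos(\lambda\theta)\,df\,d\theta+a^2\cos(2\lambda\theta)\,d\theta^2+O(\lambda^{-1}r^{2-n}s^{N_0}).
\]
As $d\theta\neq0$ on $\supp a$, one integration by parts on $\Sigma_r$ shows, after enlarging $N_0$, that $A_{\gamma'}$ and $B_{\gamma'}$ are $O(\lambda^{-1}s^{N_0})$ as well.

Take $N=N_0+2$, so that $\lambda^{-1}s^{N_0}=O(s^{-2})$. Then $L\gamma'$ is integrable, and hence $m_{\gamma'}$ has a limit. Integrating (\ref{flux}) over $[s,s+1]$ shows that this limit is zero. Since $\lambda$ is comparable to a power of $s$, we have $\tilde f\in\Sc^{2-n/2}$ and $\tilde\Phi\in\Sc^0$. Admissibility and the gradient bound now follow from (\ref{err}), because $\xi(\partial_r)=\partial_rf$.
\end{proof}

Using two stereographic charts and a partition of unity by squares, write $g_S=\sum_ja_j^2d\theta_j^2$. This is a finite sum, the functions $a_j$ and $\theta_j$ are smooth on the sphere, and $d\theta_j\neq0$ on $\supp a_j$. Choose a smooth $\chi$ supported in $[-2/3,2/3]$ with $\sum_{k\in\mathbb Z}\chi(s-k)^2=1$. Then $\gamma_*-dz^2$ is a finite sum of terms $a^2d\theta_j^2$, with
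\[
a=r^{2-n/2}\beta^{1/2}a_j\sum_k\chi(s-k),
\]
where $k$ runs over the even integers or over the odd ones.

Start from the pair $(z,1)$ and apply Proposition \ref{step} once for each term. We reach an admissible pair with $\gamma=\Phi\,df^2\sim\gamma_*$ and $|df|^2=O(\beta r^{2-n})$. Modify $f$ and $\phi=\sqrt\Phi$ on a bounded set so that they extend smoothly to $\R^n$ with $\phi>0$. Since $\phi\in\Sc^0$ and $\phi\,df\in\Sc^{1-n/2}$, we have $D\phi\to0$, and the decay in Definition \ref{af} holds for every $\tau<n-2$. The metric $g=\delta+\gamma$ has
\[
R_g=L\gamma+O(|\gamma||D^2\gamma|+|D\gamma|^2),
\]
which is integrable because $\gamma\in\Sc^{2-n}$. Finally, $m_g=\lim m_\gamma=m_{\gamma_*}$. This proves Theorem \ref{sharp}.

\section{Further generalizations}\label{further}

\subsection{Higher codimension}
The proof of (\ref{general}) does not use the rank of $\gamma$. It applies to any two asymptotically flat metrics which satisfy $g\geq h$ in a common chart, provided that $n\geq4$, or that $n=3$ and $g-h=o(r^{-1}\log r)$. In particular, (\ref{formula}) holds for graphs of maps $f:E\to\R^k$ with the same decay. So the Euclidean graphs of \cite{MV} have nonnegative mass in this range, with no condition on the normal bundle or on the sign of the scalar curvature. It also follows that an end of negative mass and dimension $n\geq4$ is not isometric to an asymptotically flat graph in any Euclidean space.

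\subsection{The Lorentzian case}
A space-like graph in $(E\times I,h-\phi^2dt^2)$ has $h-g=\alpha\otimes\alpha$. Exchanging the roles of $g$ and $h$ in Sections \ref{pmain} and \ref{psquare}, we obtain Theorems \ref{main} and \ref{square} with $m_g-m_h$ replaced by $m_h-m_g$. Under the same decay assumptions, such a hypersurface never has more mass than a slice.

\end{document}
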